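\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$}

\title{On $\ell$-adic Galois multi-zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the Galois action on the path from $\overrightarrow{01}$ to $\overrightarrow{10}$, Wojtkowiak constructed measures on $(\Z_\ell)^r$ depending on $\sigma\in G_\Q$. For $r=1$ they give the Kubota--Leopoldt $L$-functions, and he asked how to remove the dependence on $\sigma$ for $r>1$. We extend his formula to every $r$ and obtain $\ell$-adic multi-zeta functions which depend only on the cyclotomic character $\chi(\sigma)$. We then determine all algebraic relations among the Galois multi-zeta functions, and all polynomials in them which depend only on $\chi(\sigma)$. In particular, the division by a function of $\chi(\sigma)$ proposed by Wojtkowiak works in the Kubota--Leopoldt case and in no other.
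\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\head{0.0 Review of results.}
Let $p$ be the standard path from $\overrightarrow{01}$ to $\overrightarrow{10}$ on $\mathbb P^1\setminus\{0,1,\infty\}$, and let $f_\sigma=p^{-1}\cdot\sigma(p)$ for $\sigma\in G_\Q$. Wojtkowiak \cite{W1} expressed the coefficients of $f_\sigma$ and of $\log f_\sigma$ as moments of measures $G_r(\sigma)$ and $K_r(\sigma)$ on $(\Z_\ell)^r$. He interpolated the moments of $K_r(\sigma)$ by functions $\Zc^{\bar\beta}_{\bar n}(1-s_1,\dots,1-s_r;\sigma)$. For $r=1$ and $\beta$ even he proved \cite[Corollary 8.3]{W1}
\begin{equation}\label{KL}
\Zc_0^\beta(1-s;\sigma)=\tfrac12\big(\omega(\chi(\sigma))^\beta[\chi(\sigma)]^s-1\big)\,L_\ell(1-s,\omega^\beta).
\end{equation}
In \cite[Section 7]{W1} he proposed to obtain non-Archimedean multi-zeta functions for $r>1$ by a similar division by polynomials in $[\chi(\sigma)]^s$, and left this problem open.

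We use a $\Z_\ell$-valued version $M_r(\sigma)$ of $G_r(\sigma)$. In Section 1 we form certain cyclic sums $C_r(\sigma)$ of products of these measures. For example $C_1=M_1$ and
\[
C_2(t_1,t_2)=M_1(t_1)M_1(t_2)-M_2(t_1,t_2)-M_2(t_2,t_1).
\]
For a continuous function $\varphi$ on $(\Z_\ell)^r$, let $S\varphi$ be the continuous function on $\Z_\ell$ whose value at an integer $n\ge1$ is the sum of $\varphi(t_1,\dots,t_r)$ over positive integers with $t_1+\dots+t_r=n$. The first result extends \eqref{KL} to all $r$.

\head{Theorem A.} {\it Let $\sigma\in G_\Q$, let $\bar\sigma$ be its conjugate by complex conjugation, and let $c=\chi(\sigma)$. If $\varphi$ vanishes at the origin, then
\[
\int_{(\Z_\ell)^r}\varphi\;d\big(C_r(\sigma)+C_r(\bar\sigma)\big)=\int_{\Z_\ell}S\varphi\;dE_{1,c},
\]
where $E_{1,c}$ is the Bernoulli measure.}

\medskip
A suitable $\varphi$ gives an $\ell$-adic multi-zeta function which depends only on $c$ and interpolates values of the classical poly-multi-zeta functions at non-positive integers (Corollary 2.1).

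To state the main result, fix variables $s_1,\dots,s_m$, integers $\beta_i$ and integers $n_i\ge0$. Define $\psi_i$ on $\Z_\ell$ by
\[
\psi_i(\ell^{n_i}u)=\omega(u)^{\beta_i}[u]^{s_i}u^{-1}\quad(u\in\Z_\ell^\times),\qquad \psi_i=0\ \text{outside }\ell^{n_i}\Z_\ell^\times .
\]
A {\it letter} is a non-zero element $a\in\N^m$. It is {\it even} if $a\cdot\beta$ is even. We identify $i$ with the $i$-th unit vector. Let $\psi_a$ be the product, for the convolution $\varphi*\varphi'=S(\varphi\otimes\varphi')$, of the $\psi_i$ taken with the multiplicities given by $a$. The {\it Galois multi-zeta function} of a word $w=a_1\dots a_r$ is
\[
\zeta_\sigma(w)=\int_{(\Z_\ell)^r}\psi_{a_1}(t_1)\cdots\psi_{a_r}(t_r)\,dM_r(\sigma).
\]
It lies in the ring $\Lambda$ of Iwasawa functions of $s_1,\dots,s_m$. Let $\Kc$ be the fraction field of $\Lambda$. We regard $\zeta(w)$ and $\chi_i=\omega(\chi)^{\beta_i}[\chi]^{s_i}$ as functions $G_\Q\to\Kc$. The $\zeta(w)$ multiply by the harmonic product, as the complex multi-zeta functions do.

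\head{Theorem B.} {\it Let $\ell$ be any prime.
\begin{enumerate}
\item[i)] The functions $\zeta(w)$, for all Lyndon words $w$, and $\chi_i$, for $\beta_i$ odd, are algebraically independent over $\Kc$. Thus every algebraic relation among all the $\zeta(w)$ and $\chi_i$ follows from the harmonic product and from the formulas
\[
\zeta(i)=\tfrac12(\chi_i-1)L_\ell(1-s_i,\omega^{\beta_i})\qquad(\beta_i\text{ even}).
\]
\item[ii)] A polynomial over $\Kc$ in the $\zeta(w)$ factors through $\chi$ if and only if it is a polynomial in the functions
\[
\zeta_\sigma(a)=\tfrac12\int_{\Z_\ell}\psi_a\,dE_{1,\chi(\sigma)}\qquad(a\text{ an even letter}).
\]
\end{enumerate}}

The functions in ii) are integrals against the $C_r(\sigma)$ (Corollary 2.2). So within this algebra Theorem A accounts for everything that depends only on $\chi$. The proof also applies to the functions of \cite[Definition 7.1]{W1} themselves.

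\head{Corollary C.} {\it For every $\ell$, $r$, $\bar\beta$ and $\bar n$, the map $\sigma\mapsto\Zc^{\bar\beta}_{\bar n}(\,\cdot\,;\sigma)$ factors through $\chi$ if and only if $r=1$ and $\beta_1$ is even. In no other case is it the product of a function of $(s,\chi(\sigma))$ and a function of $s$.}

\medskip
The case $r=1$ of \cite{W1} was developed further in \cite{NW2} (Hurwitz measures) and \cite{NSW} (the local Galois group). For $r>1$, Wojtkowiak found symmetries of the measures in \cite{W2,W3}, explicit for $r=2$. In \cite[Section 9]{W3} he gives a way of relating them to $E_{1,\chi(\sigma)}$, with the $p$-adic multiple $L$-functions of \cite{FKMT} in view. The harmonic product for the coefficients of $f_\sigma$ is a theorem of Enriquez and Furusho \cite{EF1,EF3}. Theorem A follows fairly directly from it and from \cite[Lemma 4.1]{W1}.

These works produce relations. The main new point here is the converse, Theorem B, which occupies Sections 3--6. Its proof uses Ihara's bracket \cite{I}. The symmetries of this bracket that appear in Section 4 are familiar from the work of Ecalle and of Goncharov \cite{G}. Splitting the weight filtration by one Galois element is also a standard device (compare \cite{Dr}).

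We treat only the end point $\overrightarrow{10}$. Theorem B concerns identities in the variables $s_i$. Remark 6.2 gives independence at almost every point $s$, but we make no claim about a prescribed point.

\head{0.1 Notations and conventions.}
We follow \cite{W1}. In particular $0\in\N$ and $\xi_N=\exp(2\pi\sqrt{-1}/N)$. We fix embeddings of $\bar\Q$ in $\mathbb C$ and $\bar\Q_\ell$. The pro-$\ell$ fundamental group $\pi$ is free on $x,y$, with
\[
\sigma(x)=x^{\chi(\sigma)},\qquad \sigma(y)=f_\sigma^{-1}y^{\chi(\sigma)}f_\sigma,\qquad f_{\sigma\tau}=f_\sigma\,\sigma(f_\tau).
\]
The element $f_\sigma$ lies in the closed normal subgroup generated by $y$. We put $G_\infty=\ker\chi$ and write $v$ for the $\ell$-adic valuation.

For $u\in\Z_\ell^\times$ we write $u=\omega(u)[u]$, with $\omega(u)$ a root of unity and $[u]\in1+2\ell\Z_\ell$. The notation $k\equiv\beta$ means $\omega^k=\omega^\beta$; it implies that $k-\beta$ is even. We have $\Lambda=\Z_\ell[[T_1,\dots,T_m]]$ with $1+T_i=(1+2\ell)^{s_i}$. An element of $\Lambda$ can be specialized by substituting for each $[u]^{s_i}$ any continuous character of $1+2\ell\Z_\ell$.

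\head{0.2 Algebraic preliminaries.}
The functions $b_j(t)=\binom{t-1}{j-1}$, $j\ge1$, form a Mahler basis, and
\[
S(b_{j_1}\otimes\dots\otimes b_{j_r})=b_{j_1+\dots+j_r}.
\]
Hence $S$ and $*$ are defined on continuous functions, including $\Lambda$-valued ones, and $(S\varphi)(0)=(-1)^{r-1}\varphi(0)$.

Put $\hat\varphi(q)=\sum_{n\ge1}\varphi(n)q^n$. This turns $*$ into multiplication. Since $\hat b_j=(q/(1-q))^j$, the value $\hat\varphi(\xi)$ is defined, and continuous in $\varphi$, for every root of unity $\xi\ne1$ of order prime to $\ell$. If $\varphi$ is a quasi-polynomial whose period is a power of $\ell$, then $\hat\varphi$ is a rational function and $\hat\varphi(\xi)$ is its usual value. For a polynomial with $\varphi(0)=0$, the function $-\varphi(-t)$ corresponds to $\hat\varphi(1/q)$. By density, $\varphi(t)\mapsto-\varphi(-t)$ respects $*$ on functions vanishing at $0$. Therefore
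\begin{equation}\label{parity}
\psi_a(0)=0,\qquad\psi_a(-t)=(-1)^{a\cdot\beta-1}\psi_a(t),\qquad\hat\psi_a(\xi^{-1})=(-1)^{a\cdot\beta}\hat\psi_a(\xi).
\end{equation}

The {\it harmonic algebra} $\mathcal H$ is the $\Kc$-vector space on all words, with the empty word as unit and the product
\[
aw\circledast a'w'=a(w\circledast a'w')+a'(aw\circledast w')+(a+a')(w\circledast w').
\]
Here $a+a'$ is a single letter. For any total order on the letters, $\mathcal H$ is the polynomial algebra on the Lyndon words \cite{H}.

\head{0.3 Measures.}
We need the following known properties of $K_1$. In ii) and iii), $\varphi$ is continuous and $\varphi(0)=0$.
\begin{enumerate}
\item[i)] $K_1(\sigma\tau)=K_1(\sigma)+\chi(\sigma)\cdot\chi(\sigma)_*K_1(\tau)$, where $c_*$ is the direct image by $t\mapsto ct$ (see \cite[Section 2]{NW2}).
\item[ii)] $\int(\varphi(t)-\varphi(-t))\,dK_1(\sigma)=\int\varphi\,dE_{1,\chi(\sigma)}$, by \cite[Lemma 4.1]{W1}.
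\item[iii)] $\int\varphi\,dK_1(\sigma)=\sum_{n\ge0}\int_{\Z_\ell^\times}\varphi(\ell^nu)\,dK_1(\sigma)$, by \cite[Proposition 5.2]{W1}.
\item[iv)] For $u\in\Z_\ell^\times$ and $n\geq 1$, the function $\sigma\mapsto K_1(\sigma)(u+\ell^n\Z_\ell)$ on $G_\infty$ is the Kummer character of $1-\xi_{\ell^n}^{-u}$ (see \cite{NW1}).
\end{enumerate}
For a primitive character $\vartheta$ of $\ell$-power conductor and $k\ge2$ one has \cite[Chapters 2 and 4]{L}
\begin{equation}\label{bern}
\int_{\Z_\ell^\times}\vartheta(u)u^{k-1}dE_{1,c}=(\vartheta(c)c^k-1)(1-\vartheta(\ell)\ell^{k-1})L(1-k,\vartheta).
\end{equation}
If $c$ is a positive integer prime to $\ell$ and $\varphi(0)=0$, then
\begin{equation}\label{roots}
\int_{\Z_\ell}\varphi\,dE_{1,c}=\sum_{\xi^c=1,\ \xi\ne1}\hat\varphi(\xi).
\end{equation}
Indeed, for $\varphi=t^{k-1}$ with $k\ge2$ both sides equal $(1-c^k)B_k/k$.

\section{Measures $M_r$ and the harmonic product}

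Put $\mathsf y_j=x(x-1)^{j-1}(1-y)$ for $j\ge1$, so that $x^t(1-y)=\sum_jb_j(t)\mathsf y_j$. The monomials in the $\mathsf y_j$ form a topological basis of $\Z_\ell[[\pi]]/\Z_\ell[[\pi]](x-1)$. Let $F_\sigma$ be the class of $f_\sigma$, regarded as a series in the $\mathsf y_j$.

\head{Definition 1.1.} The measure $M_r(\sigma)$ on $(\Z_\ell)^r$ is defined by requiring the integral of $b_{j_1}\otimes\dots\otimes b_{j_r}$ to be the coefficient of $\mathsf y_{j_1}\cdots\mathsf y_{j_r}$ in $F_\sigma$. The measure $C_r(\sigma)$ is $(-1)^{r-1}$ times the sum, over the $r$ cyclic permutations of the variables, of
\begin{equation}\label{logM}
\sum_{k=1}^r\frac{(-1)^{k-1}}k\sum_{\substack{r_1+\dots+r_k=r\\ r_i\geq1}}M_{r_1}(\sigma)\otimes\dots\otimes M_{r_k}(\sigma).
\end{equation}

Equivalently,
\begin{equation}\label{magnus}
F_\sigma=1+\sum_{r\ge1}\int x^{t_1}(1-y)\cdots x^{t_r}(1-y)\,dM_r(\sigma),
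\end{equation}
and the measures \eqref{logM} correspond in the same way to $\log F_\sigma$. For $r=1$,
\begin{equation}\label{M1}
\int\varphi\,dM_1(\sigma)=-\int\varphi(-t)\,dK_1(\sigma).
\end{equation}

Give $\Q_\ell\langle\langle\mathsf y_1,\mathsf y_2,\dots\rangle\rangle$ the coproduct $\Delta\mathsf y_j=\sum_{i=0}^j\mathsf y_i\otimes\mathsf y_{j-i}$, where $\mathsf y_0=1$. This is the Betti harmonic coproduct of \cite[Section 2]{EF1}, with $X_0=x$ and $X_1=y$. The pair $(\chi(\sigma),f_\sigma)$ belongs to the Grothendieck--Teichm\"uller group \cite{Dr,I}. The inclusion of that group in the Betti double shuffle group \cite[Sections 3.7 and 4]{EF3} therefore gives the following statement.

\head{Theorem 1.2} (Enriquez--Furusho). {\it For each $\sigma\in G_\Q$ there is a power series $\Gamma_\sigma$ in $1-y$, with coefficients in $\Q_\ell$ and constant term $1$, such that $\Gamma_\sigma F_\sigma$ is group-like for $\Delta$.}

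\head{Proposition 1.3.} {\it
\begin{enumerate}
\item[i)] The map $\zeta_\sigma:\mathcal H\to\Kc$ is a homomorphism of algebras.
\item[ii)] If $\varphi$ vanishes at the origin, then $\int\varphi\,dC_r(\sigma)=\int S\varphi\,dM_1(\sigma)$.
\end{enumerate}}

\head{Proof.} Since $b_i*b_j=b_{i+j}$, Theorem 1.2 says that the integrals of the functions $\varphi_1\otimes\dots\otimes\varphi_r$ against the measures of $\Gamma_\sigma F_\sigma$ obey the harmonic product, with $*$ in place of the sum of letters. A series in $1-y$ corresponds to measures supported at the origin. So the factor $\Gamma_\sigma$ has no effect when $\varphi_1(0)=0$. This proves i).

Define $U_j$ by $\sum U_jT^j=\log(1+\sum\mathsf y_jT^j)$. The $U_j$ are primitive free generators, so $\log(\Gamma_\sigma F_\sigma)$ is a Lie series in them. Modulo the closed span of commutators we get
\[
\log\Gamma_\sigma+\log F_\sigma\equiv\log(\Gamma_\sigma F_\sigma)\equiv\sum_j\lambda_jU_j,
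\]
where $\lambda_j$ is the coefficient of $\mathsf y_j$ in $\Gamma_\sigma F_\sigma$. On the right, $\mathsf y_{j_1}\cdots\mathsf y_{j_r}$ has the coefficient $(-1)^{r-1}\lambda_{j_1+\dots+j_r}/r$. Summation over cyclic permutations kills commutators. Hence the two measures in ii) differ by a multiple of the Dirac measure at the origin. \eop

\section{$\ell$-adic multi-zeta functions}

\head{Proof of Theorem A.} Complex conjugation fixes $p$, so its measure $K_1$ is zero. By 0.3 i), $K_1(\bar\sigma)=-(-1)_*K_1(\sigma)$. By Proposition 1.3 ii) and \eqref{M1}, the left side of the formula is
\[
\int\big(S\varphi(t)-S\varphi(-t)\big)\,dK_1(\sigma).
\]
Since $S\varphi(0)=0$, property 0.3 ii) finishes the proof. \eop

\medskip
For positive integers $k_i$ consider the rational function of $q$
\[
\zeta^{(\ell)}_q(1-k_1,\dots,1-k_r)=\sum_{\substack{\nu_1>\dots>\nu_r>0\\ \ell\nmid\nu_1\cdots\nu_r}}q^{\nu_1}\nu_1^{k_1-1}\cdots\nu_r^{k_r-1}.
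\]
It is the poly-multi-zeta function of \cite[Section 7]{W1} with the indices divisible by $\ell$ removed.

\head{Corollary 2.1.} {\it Let $m=r$ and $n_1=\dots=n_r=0$. The Iwasawa function
\[
\int_{(\Z_\ell)^r}\prod_{i=1}^r\psi_i(t_i+\dots+t_r)\;d\big(C_r(\sigma)+C_r(\bar\sigma)\big)
\]
depends only on $c=\chi(\sigma)$. If $c$ is a positive integer, its value at positive integers $s_i=k_i\equiv\beta_i$ is
\[
\sum_{\xi^c=1,\ \xi\ne1}\zeta^{(\ell)}_\xi(1-k_1,\dots,1-k_r).
\]
For $r=1$ it is $(\omega(c)^\beta[c]^s-1)L_\ell(1-s,\omega^\beta)$.}

\head{Proof.} Let $\varphi$ be the integrand. At $s_i=k_i$ we have $\widehat{S\varphi}(q)=\zeta_q^{(\ell)}(1-k_1,\dots,1-k_r)$. Apply Theorem A, \eqref{roots} and, for $r=1$, \eqref{bern}. \eop

\head{Corollary 2.2.} {\it Let $a=a_1+\dots+a_r$ be even and put $D_a(c)=\frac12\int\psi_a\,dE_{1,c}$. Then
\[
\int\psi_{a_1}(t_1)\cdots\psi_{a_r}(t_r)\,dC_r(\sigma)=\zeta_\sigma(a)=D_a(\chi(\sigma)).
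\]}

\head{Proof.} The first equality is Proposition 1.3 ii). The function $\psi_a$ is odd by \eqref{parity}, so the second follows from \eqref{M1} and 0.3 ii). \eop

\medskip
In particular $\zeta(a)$ is a polynomial in the functions $\zeta(i_1\dots i_k)$, which involve no convolution. By 0.3 iii), $\zeta(i)$ does not depend on $n_i$. For $\beta_i$ even it is the function \eqref{KL}.

\section{The Lie algebra of the Galois action}

Let $N\ge4$ be a power of $\ell$. Consider the algebra over $\Q_\ell(\xi_N)$ generated by $Z,X,Y$ with the relations $Z^N=1$ and $ZX=XZ$. It is graded by the {\it weight} (the degree in $X$ and $Y$) and by the {\it depth} (the degree in $Y$). Let $R$ be its finite-dimensional quotient by all weights above a bound, chosen larger than any weight that occurs below. We map $\pi$ to $R^\times$ by $x\mapsto Z\exp X$ and $y\mapsto\exp Y$. We write $g_\sigma$ for the image of $f_\sigma$, and put
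\[
[t_1|\dots|t_{r+1}]=x^{t_1}Yx^{t_2}Y\cdots Yx^{t_{r+1}}\in R.
\]
As in \cite[Theorem 2.5]{W1},
\begin{equation}\label{GK}
g_\sigma=1+\sum_{r\ge1}\int[-x_1|x_1-x_2|\dots|x_{r-1}-x_r|x_r]\,dG_r(\sigma).
\end{equation}
Indeed, both sides make sense for any element of the closed normal subgroup generated by $y$ in place of $f_\sigma$. They are continuous and multiplicative, and they agree on each $x^{-t}yx^t$. The same sum with $K_r$ in place of $G_r$ is $\log g_\sigma$.

A quasi-polynomial $\varphi(t)=\sum_j\varphi^{j}(t)\,t^j$, with coefficients $\varphi^j$ of period $N$, defines the linear form $Z^bX^j\mapsto j!\,\varphi^j(b)$. This form sends $x^t$ to $\varphi(t)$. So $r$ such functions define a linear form $\langle\varphi_1\dots\varphi_r\rangle$ on $R$, which is zero in depths other than $r$ and satisfies
\[
\langle\varphi_1\dots\varphi_r\rangle\big([t_1|\dots|t_{r+1}]\big)=\varphi_1(t_1)\cdots\varphi_r(t_r).
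\]
If $\varphi_i$ is $t^{k_i-1}$ times a periodic function, the form is concentrated in weight $\sum k_i$. If all $\varphi_i$ vanish at $0$, it kills $R(x-1)$ and all monomials containing $Y^2$. In that case \eqref{magnus} gives
\begin{equation}\label{pair}
\int\varphi_1\otimes\dots\otimes\varphi_r\,dM_r(\sigma)=(-1)^r\langle\varphi_1\dots\varphi_r\rangle(g_\sigma).
\end{equation}

We begin with depth one. Let $\kappa_\sigma=\int[-t|t]\,dK_1(\sigma)$ be the depth one part of $g_\sigma$. For an element $h$ of depth one, let $h^{(j)}$ be its part of degree $j$ in $X$. For $j\ge1$ and $u\in\Z_\ell^\times$ put
\[
\eta^\pm(t)=[t|-t]\pm[-t|t],\qquad\mu_j^\pm(u)=\sum_{n\ge0}\eta^\pm(\ell^nu)^{(j)}.
\]
For $b\in\Z_\ell^\times$ let $\delta_b$ be the automorphism $Z\mapsto Z^b$, $X\mapsto bX$, $Y\mapsto Y$. It sends $\mu_j^\pm(u)$ to $\mu_j^\pm(bu)$. Fix $\tau\in G_\Q$ with $\chi(\tau)=1+N$.

\head{Lemma 3.1.} {\it There is $j_0\ge1$, depending only on $\ell$, with the following properties.
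\begin{enumerate}
\item[i)] For $j\ge j_0$, the span of the $\kappa_\sigma^{(j)}$, $\sigma\in G_\infty$, contains every $\mu_j^+(u)$.
\item[ii)] The span of the $\delta_b\kappa_\tau^{(1)}$, $b\in\Z_\ell^\times$, contains every $\mu_1^-(u)$.
\end{enumerate}}

\head{Proof.} The sum $\sum_n[-\ell^nu|\ell^nu]^{(j)}$ is $u^j$ times a function of $u$ modulo $N$. Write it as $\sum_\vartheta\vartheta(u)u^j\mu_{j,\vartheta}$, where $\vartheta$ runs over the characters of $(\Z/N)^\times$. Then $\delta_b$ multiplies $\mu_{j,\vartheta}$ by $\vartheta(b)b^j$. The element $\mu_j^\pm(u)$ is a combination of the $\mu_{j,\vartheta}$ with $\vartheta(-1)(-1)^j=\pm1$. By 0.3 iii),
\[
\kappa_\sigma^{(j)}=\sum_\vartheta\mu_{j,\vartheta}\int_{\Z_\ell^\times}\vartheta(u)u^j\,dK_1(\sigma).
\]
Both spans are stable under all $\delta_b$; for the first one this follows from 0.3 i) by conjugating $\sigma$. So it suffices to show that each relevant integral is non-zero, for some $\sigma\in G_\infty$ in i) and for $\tau$ in ii).

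In ii), $\vartheta$ is even. By 0.3 ii) and \eqref{bern}, the integral is a non-zero multiple of $L(-1,\vartheta)\ne0$.

For i), let $\xi=\xi_\ell$, or $\xi=\xi_4$ if $\ell=2$. The numbers $1-\xi^u$, with $u$ a unit modulo the order of $\xi$ taken up to sign, are multiplicatively independent. Their Kummer characters stay linearly independent on $G_\infty$, because $H^1(\mathrm{Gal}(\Q(\mu_{\ell^\infty})/\Q(\xi)),\Q_\ell(1))=0$. By 0.3 iv), for each even $i$ there is therefore $\sigma\in G_\infty$ with $\int_{\Z_\ell^\times}\omega^i\,dK_1(\sigma)\ne0$. By the Weierstrass preparation theorem, only finitely many even continuous characters of $\Z_\ell^\times$ have integral zero against all $K_1(\sigma)$, $\sigma\in G_\infty$. Choose $j_0$ so that none of them has the form $\vartheta(u)u^j$ with $\vartheta$ of finite order and $j\ge j_0$. \eop

\medskip
For $h\in R$ let $d_h$ be the derivation which kills $Z$ and $X$ and sends $Y$ to $[Y,h]$. Put $s_h(h')=hh'+d_hh'$. Then $[s_h,s_{h'}]=s_{\{h,h'\}}$, where
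\[
\{h,h'\}=[h,h']+d_hh'-d_{h'}h
\]
is Ihara's bracket. For $u=(u_1,\dots,u_r)\in(\Z_\ell^\times)^r$ we define
\begin{align*}
V_r^+(u,j)&=\{\mu^+_{j_1}(u_1),\{\dots,\{\mu^+_{j_{r-1}}(u_{r-1}),\mu^+_{j_r}(u_r)\}\dots\}\}&&(r\ge1),\\
V_r^-(u,j)&=\{\mu_1^-(u_r),\,V^+_{r-1}(u_1,\dots,u_{r-1},j_1,\dots,j_{r-1})\}&&(r\ge2).
\end{align*}
Here all $j_i\ge j_0$, except that $j_r=1$ in the second line. Both elements have depth $r$ and weight $\sum(j_i+1)$.

For $\sigma$ with $c=\chi(\sigma)\equiv1\pmod N$, let $\alpha_\sigma$ be the automorphism $Z\mapsto Z$, $X\mapsto cX$, $Y\mapsto c\,g_\sigma^{-1}Yg_\sigma$. It is compatible with the action of $\sigma$ on $\pi$. So $\rho(\sigma)h=g_\sigma\alpha_\sigma(h)$ defines a representation on $R$. Let $\mathcal F^k$ be the space of operators which raise the depth by at least $k$, and let $c^{\rm wt}$ be multiplication by $c^d$ in weight $d$. Then
\begin{equation}\label{rho}
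\rho(\sigma)\,c^{-\rm wt}\equiv1+s_{\kappa_\sigma}\pmod{\mathcal F^2},
\end{equation}
and $\rho(\sigma)c^{-\rm wt}-1$ raises the weight. Let $\mathbf U$ be the Zariski closure of $\rho(G_\infty)$. It is a unipotent group. Let $\mathfrak u\subset\mathrm{End}(R)$ be its Lie algebra.

\head{Lemma 3.2.} {\it Let $\lambda$ be a linear form on $R$ with $\lambda(D(1))=0$ for all $D\in\mathfrak u$. Suppose that in weights $\ge d-2$ it is non-zero only in weight $d$ and depths $\le r$. Suppose also that its component $\lambda_{d,r}$ of weight $d$ and depth $r$ is an eigenvector of every $\delta_b$. Then $\lambda_{d,r}$ vanishes on all $V_r^\pm(u,j)$.}

\head{Proof.} Let $c=\chi(\tau)$. There is a unique operator $\Phi$ such that $\Phi-1$ raises the weight and $\rho(\tau)\Phi=\Phi\,c^{\rm wt}$. One finds its components successively, dividing by $1-c^k$ for the component which raises the weight by $k$. By \eqref{rho},
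\[
\Phi\equiv1+s_\nu\pmod{\mathcal F^2},\qquad\nu=\sum_{j\ge0}\frac{\kappa_\tau^{(j)}}{1-c^{j+1}}.
\]
As $\rho(\tau)$ normalizes $\mathfrak u$, the Lie algebra $\Phi^{-1}\mathfrak u\Phi$ is normalized by $c^{\rm wt}$. Hence it is graded by weight. For $\sigma\in G_\infty$ it contains $\Phi^{-1}(\log\rho(\sigma))\Phi$, which is $s_{\kappa_\sigma}$ modulo $\mathcal F^2$. Take homogeneous components, apply Lemma 3.1 i) and form brackets. For each $V=V_k^+(u,j)$ this gives $P\in\Phi^{-1}\mathfrak u\Phi$, homogeneous of the same weight as $V$, with $P\equiv s_V\pmod{\mathcal F^{k+1}}$. The element $D=\Phi P\Phi^{-1}$ of $\mathfrak u$ satisfies
\[
D(1)=P(1)+\{\nu,V\}+(\text{terms of depth}\ge k+2),
\]
and no term has smaller weight than $V$.

If $k=r$ and $V$ has weight $d$, we get $0=\lambda(D(1))=\lambda_{d,r}(V)$.

If $k=r-1$ and $V$ has weight $d-2$, then $\lambda(P(1))=0$, and we get $\lambda_{d,r}(\{\kappa_\tau^{(1)},V\})=0$. The $\delta_b$ respect the bracket and permute these elements $V$. So $\lambda_{d,r}(\{\delta_b\kappa_\tau^{(1)},V\})=0$ for all $b$ and $V$. Now apply Lemma 3.1 ii). \eop

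\section{Iterated brackets}

Let $z_1,\dots,z_r$ be indeterminates. We calculate formally with symbols $[t_1|\dots|t_k]$ whose entries are integral linear forms in the $z_i$ with sum zero. From the definition of the bracket,
\begin{equation}\label{bracket}
\begin{split}
\{[z|-z],[t_1|\dots|t_k]\}={}&\sum_{i=1}^k\big([\dots|z|t_i-z|\dots]-[\dots|t_i+z|-z|\dots]\big)\\
&-[z|t_1|\dots|t_{k-1}|t_k-z]+[t_1+z|t_2|\dots|t_k|-z].
\end{split}
\end{equation}
In the $i$-th summand the two displayed entries replace $t_i$. Put
\[
A_r^+=\{\eta^+(z_1),\{\dots,\{\eta^+(z_{r-1}),\eta^+(z_r)\}\dots\}\},\qquad A_r^-=\{\eta^-(z_r),A_{r-1}^+\}.
\]
We attach to each of them a basis $l_1,\dots,l_r$ of $\bigoplus\Z z_i$:
\begin{align*}
A_r^+:&\quad l_1=-(z_1+\dots+z_r),\qquad l_i=z_{i-1}\ \ (1<i\le r);\\
A_r^-:&\quad l_1=-(z_1+\dots+z_{r-1}),\quad l_i=z_{i-1}\ \ (1<i<r),\quad l_r=z_{r-1}+z_r.
\end{align*}

\head{Lemma 4.1.} {\it
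\begin{enumerate}
\item[i)] In every term $[t_1|\dots|t_{r+1}]$ of $A_r^\pm$, the forms $t_1,\dots,t_r$ are a basis of $\bigoplus\Z z_i$. Each $z_i$ occurs in exactly two of the $r+1$ entries, with coefficients $1$ and $-1$.
\item[ii)] If $t_1,\dots,t_r$ are $l_1,\dots,l_r$ up to order and signs, then all the signs are equal.
\item[iii)] Take the terms in ii) with the sign $+$, omit their last entry, and read them as words in $l_1,\dots,l_r$. Their sum is the Lie monomial $[l_r,[\dots,[l_2,l_1]\dots]]$. The terms with the sign $-$ give the same monomial for $A_r^+$ and its negative for $A_r^-$.
\end{enumerate}}

\head{Proof.} Part i) follows from \eqref{bracket} by induction. Each $l_i$ with $i>1$ shares a variable with $l_1$, with opposite coefficients, so i) implies ii). The last sentence of iii) follows from the rest by changing the signs of all $z_i$.

For $A_r^+$ we use induction, the case $r=1$ being clear. For $r>1$ the terms in question have last entry $z_r$, which does not involve $z_1$. So in the outer bracket they come from the summands with $i<k$ in \eqref{bracket}. These replace the letter $l_1+z_1$ of the inner bracket by $[z_1,l_1]=[l_2,l_1]$, as required.

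Next, $A_r^+$ is invariant under cyclic rotation of its $r+1$ entries. This is true for $r=1$. Adding \eqref{bracket} for $z$ and $-z$, one sees that $\{\eta^+(z),\,\cdot\,\}$ replaces an entry $t$ by the pair $(\epsilon z,\,t-\epsilon z)$ minus the pair $(t-\epsilon z,\,\epsilon z)$, for $\epsilon=\pm1$. The pair takes every cyclic position once, including the one formed by the last and the first place. This operation preserves cyclic invariance.

For $A_r^-$ the terms in question have last entry $-z_r$. By \eqref{bracket} they come from
\[
[t_1+z_r|t_2|\dots|t_r|-z_r]-[t_1|\dots|t_{r-1}|t_r+z_r|-z_r],
\]
where $[t_1|\dots|t_r]$ is a term of $A_{r-1}^+$. We need $t_1=z_{r-1}$ in the first symbol and $t_r=z_{r-1}$ in the second. Let $Q=[l_{r-1},[\dots,[l_2,l_1]\dots]]$. By the case already treated, the second symbols give $-Q\,l_r$. By cyclic invariance the first give $l_r\,Q$. \eop

\section{Algebraic independence on $G_\infty$}

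We call a Lyndon word {\it proper} if it is not a single even letter.

\head{Proposition 5.1.} {\it The restrictions to $G_\infty$ of the functions $\zeta(w)$, for $w$ proper, are algebraically independent over $\Kc$.}

\medskip
Fix a finite set $\mathcal L$ of proper words. We shall prove independence after a suitable specialization of $\Lambda$. Let $\mathcal A$ be the set of letters whose coordinates are at most $B$. We take $B$ so large that $\mathcal A$ contains the sum of the letters of each word in $\mathcal L$. Choose vectors $k=(k_i)$ and $e=(e_i)$ of positive integers, and put $k_a=a\cdot k$ and $e_a=a\cdot e$, in such a way that
\begin{itemize}
\item $k_i\equiv\beta_i$, $k_i\ge j_0+3$, and the $k_a$ for $a\in\mathcal A$ differ pairwise by at least $3$;
\item $v(e_i)=n_i$, and the $e_a$ for $a\in\mathcal A$ are distinct.
\end{itemize}
Rapidly increasing sequences have these properties.

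Let $\Gamma\cong\Z_\ell$ be the quotient of $\Q_\ell^\times$ by $\ell^\Z$ and the roots of unity. Let $\theta$ be a character of $\Gamma$ of finite order and of large conductor $N$. We specialize $[u]^{s_i}$ to $[u]^{k_i}\theta(u)^{e_i}$. For $a\in\mathcal A$ put
\[
\varphi_a(t)=t^{k_a-1}\theta(t)^{e_a}\ \text{ if }v(t)=v(e_a),\qquad\varphi_a(t)=0\ \text{ otherwise}.
\]
Then $\psi_i$ becomes a non-zero multiple of $\varphi_i$.

\head{Lemma 5.2.} {\it For $a\in\mathcal A$, the specialization of $\psi_a$ is a non-zero multiple of $\varphi_a$ plus a quasi-polynomial of period $N$ and degree at most $k_a-4$.}

\head{Proof.} The character $\theta^{e_a}$ has conductor $N/\ell^{v(e_a)}$. By the usual formula for Gauss sums, $\varphi_a(t)$ is a non-zero multiple of $t^{k_a-1}\sum_{b\in(\Z/N)^\times}\theta(b)^{-e_a}\xi_N^{bt}$. So $\hat\varphi_a$ has poles only at the primitive $N$-th roots of unity, and
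\[
\hat\varphi_a\big(\xi_N^{-b}\exp(-T)\big)=\gamma_a\,\theta(b)^{-e_a}T^{-k_a}+O(1),
\]
with $\gamma_a\ne0$ independent of $b$. Multiply these expansions for the factors $\psi_i$ of $\psi_a$. Since all $k_i\ge3$, the function $\hat\psi_a$ differs from a non-zero multiple of $\hat\varphi_a$ by a rational function whose poles have order at most $k_a-3$. \eop

\medskip
For a word $w=a_1\dots a_r$ write $\langle\varphi_w\rangle=\langle\varphi_{a_1}\dots\varphi_{a_r}\rangle$, and define $\langle\psi_w\rangle$ in the same way.

\head{Lemma 5.3.} {\it Let $a\in\mathcal A$ and $r\ge1$, with $r\ge2$ if $a$ is even. Let $\pm$ be the sign of $(-1)^{k_a-r}$. For all but finitely many $\theta$, the forms $\langle\varphi_w\rangle$, where $w$ runs over the Lyndon words with $r$ letters and sum $a$, are linearly independent on the span of the $V_r^\pm(u,j)$.}

\head{Proof.} Let $\mathcal B$ be the commutative ring of formal sums $\sum_{\gamma\in\Gamma}c_\gamma\gamma$ with $c_\gamma\in\Z_\ell$ and $c_\gamma\to0$. It embeds in the algebra of measures on $\Gamma$. Indeed, a small open set separates one point with $|c_\gamma|$ maximal from the finitely many others. So a non-zero element of $\mathcal B$ is killed by only finitely many characters $\theta$.

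By multilinearity, for $w=a_1\dots a_r$,
\begin{equation}\label{value}
\langle\varphi_w\rangle\big(V_r^\pm(u,j)\big)=\sum_{\nu\in\N^r}\ \sum_{t}\ c_t\cdot\Big(\prod_{i=1}^rt_i^{k_{a_i}-1}\Big)_j\cdot\theta\Big(\prod_{i=1}^rt_i^{e_{a_i}}\Big).
\end{equation}
Here $(\ )_j$ is the part of degree $j_i$ in each $z_i$, and everything is evaluated at $z_i=\ell^{\nu_i}u_i$. The inner sum is over the terms $c_t[t_1|\dots|t_{r+1}]$ of $A_r^\pm$ for which $v(t_i)=v(e_{a_i})$ for all $i\le r$. Since all $j_i\ge1$, the coefficients tend to $0$. So \eqref{value} is the value of $\theta$ on an element of $\mathcal B$ which does not depend on $\theta$. It is enough to find a square matrix of such elements, with one column for each $w$, whose determinant is not zero.

Consider the Lie polynomials with $r$ letters whose sum is $a$. Choose a basis of this space consisting of monomials $Q_b=[b_r,[\dots,[b_2,b_1]\dots]]$. The matrix $(Q_b,w)$ of the coefficients of the Lyndon words in the $Q_b$ is square and invertible \cite[Chapter 5]{R}. For each $b$ we now choose a row $(u,j)$.

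Give $l_1,\dots,l_r$ values in $\Z_\ell$ with $v(l_i)=v(e_{b_i})$. We do this so that all the values, for all rows together, are algebraically independent over $\Q$. This determines non-zero values $z_i=\ell^{\nu_i}u_i$, and so determines $u$ and one distinguished index $\nu$. For the sign $+$ take
\[
j_i=k_{b_{i+1}}-1\quad(i<r),\qquad j_r=k_{b_1}-1.
\]
For the sign $-$ take
\[
j_i=k_{b_{i+1}}-1\quad(i<r-1),\qquad j_{r-1}=k_{b_1}+k_{b_r}-3,\qquad j_r=1.
\]
Then $p_b=\big(\prod l_i^{k_{b_i}-1}\big)_j$ is, up to sign, $\prod z_i^{j_i}$ in the first case and $(k_{b_r}-1)\prod z_i^{j_i}$ in the second. In particular $p_b\ne0$.

Let $\gamma\in\Gamma$ be the class of $\prod_b\prod_il_i^{e_{b_i}}$, the product over all rows. We compute the coefficient of $\gamma$ in the determinant. A contribution comes from one term of \eqref{value} in each row. Regard the $t_i$ as linear forms in the $u_i$. Their non-zero coefficients are powers of $\ell$ up to sign, and different rows have disjoint variables. By algebraic independence, two products of such forms are equal in $\Gamma$ only if they are proportional as polynomials.

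Apply unique factorization and Lemma 4.1 i). In the row $b$ there must be a permutation $i\mapsto i'$ such that $t_i$ is $l_{i'}$ times a signed power of $\ell$ and $e_{a_i}=e_{b_{i'}}$. The second condition gives $a_i=b_{i'}$. Then $v(t_i)=v(l_{i'})$, so $t_i=l_{i'}$ or $t_i=-l_{i'}$. Comparing the coefficients of the $u_i$ shows that $\nu$ is the distinguished index.

These are exactly the terms described in Lemma 4.1 ii) and iii). Changing the signs of all $t_i$ multiplies the polynomial factor by $(-1)^{k_a-r}$. By our choice of $\pm$, the two families of terms therefore contribute equally. Together they contribute $2p_b\,(Q_b,w)$ to the entry $(b,w)$. So the coefficient of $\gamma$ in the determinant is $\det(Q_b,w)\prod_b2p_b\ne0$. \eop

\head{Proof of Proposition 5.1.} Choose $\theta$ so that Lemmas 5.2 and 5.3 hold for the finitely many pairs $(a,r)$ which occur. We claim that the linear forms
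\begin{equation}\label{diff}
D\longmapsto\langle\psi_w\rangle(D(1)),\qquad w\in\mathcal L,
\end{equation}
are linearly independent on $\mathfrak u$.

Suppose that a non-trivial combination $\lambda=\sum c_w\langle\psi_w\rangle$ kills every $D(1)$. Among the words with $c_w\ne0$, take those whose sum $a$ has the largest value $d=k_a$. This determines $a$. Among them take those of the greatest length $r$. By Lemma 5.2 and the spacing of the $k_a$, in weights $\ge d-2$ the form $\lambda$ is non-zero only in weight $d$ and depths $\le r$. Its component $\lambda_{d,r}$ is a non-trivial combination of the $\langle\varphi_w\rangle$ with $r$ letters and sum $a$. On it $\delta_b$ acts by $b^{d-r}\theta(b)^{e_a}$. Lemma 3.2 now contradicts Lemma 5.3, and the claim follows.

By \eqref{pair}, the specialization of $\zeta_\sigma(w)$ is, up to sign, the value at $\rho(\sigma)$ of the regular function $A\mapsto\langle\psi_w\rangle(A(1))$ on $\mathbf U$. The forms \eqref{diff} are the differentials of these functions at the identity. So the functions are algebraically independent on $\mathbf U$, and hence on its dense subgroup $\rho(G_\infty)$. For any $J$ distinct monomials $\zeta^\alpha$ in the $\zeta(w)$, $w\in\mathcal L$, there are therefore $\sigma_1,\dots,\sigma_J\in G_\infty$ for which
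\begin{equation}\label{det}
\det\big(\zeta_{\sigma_j}^\alpha\big)_{j,\alpha}\in\Lambda
\end{equation}
has a non-zero specialization. So it is non-zero, and the monomials are linearly independent over $\Kc$. \eop

\head{Proof of Corollary C.} For $r=1$ and $\beta_1$ even, use \eqref{KL} and 0.3 iii). In the other cases number the variables backwards, so that the function is
\[
\Zc_\sigma=\int\psi_r(x_1-x_2)\cdots\psi_2(x_{r-1}-x_r)\,\psi_1(x_r)\,dK_r(\sigma).
\]
Order the letters so that $w=12\dots r$ is a Lyndon word. It is then proper. Specialize as above with $\mathcal L=\{w\}$. The anti-automorphism $Z\mapsto Z^{-1}$, $X\mapsto-X$, $Y\mapsto-Y$ inverts $g_\sigma$, so it changes the sign of $\log g_\sigma$. From the formula for $\log g_\sigma$ after \eqref{GK}, and from \eqref{parity}, we get $\Zc_\sigma=\pm\langle\psi_w\rangle(\log g_\sigma)$, with a fixed sign. The function $A\mapsto\langle\psi_w\rangle(\log A(1))$ on $\mathbf U$ has the non-zero differential \eqref{diff}. So $\Zc_\sigma$ is not constant on $G_\infty$. \eop

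\section{Functions of the cyclotomic character}

It remains to treat the even letters. We write $\chi_i(c)=\omega(c)^{\beta_i}[c]^{s_i}$.

\head{Proposition 6.1.} {\it On every neighbourhood of $1$ in $\Z_\ell^\times$, the functions $D_a$, for $a$ even, and $\chi_i$, for $\beta_i$ odd, are algebraically independent over $\Kc$.}

\head{Proof.} Take $J$ distinct monomials in these functions. Choose distinct large primes $c_1,\dots,c_J$ in the given neighbourhood. We shall show that the Iwasawa functions $D_a(c_j)$ and $\chi_i(c_j)$, for all $j$ and for the finitely many $a$ and $i$ involved, are algebraically independent over $\bar\Q$. Then the $J\times J$ determinant of the values of the monomials is not zero, which proves the proposition.

First fix $i$ and let $k\ge2$ run over the integers with $k\equiv\beta_i$. For primitive characters $\vartheta$ of conductor $f_\vartheta\in\{1,c_1,\dots,c_J\}$ with $\vartheta(-1)=(-1)^{\beta_i}$, put
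\[
L_\vartheta(k)=(1-\vartheta(\ell)\ell^{k-1})L(1-k,\vartheta).
\]
The sequences $L_\vartheta(k)$ and $c_j^k$ are algebraically independent over $\mathbb C$. We recall the classical argument. By the functional equation, $L(1-k,\vartheta)$ is a non-zero constant times $(k-1)!\,(f_\vartheta/2\pi\sqrt{-1})^kL(k,\bar\vartheta)$. Take a relation of degree $d$ in the $L_\vartheta$ and divide it by $\big((k-1)!/(2\pi\sqrt{-1})^k\big)^d$. Its part of degree $d$ becomes the $k$-th power of an integer times a Dirichlet series, and it tends to $0$ faster than any exponential. So all coefficients of this series vanish.

We may therefore replace each $q^{-k}$, $q$ prime, by an indeterminate $X_q$. Keep $X_\ell$, the $X_{c_j}$, and one further $X_q$ for each unit class modulo $c_1\cdots c_J$; put the others equal to $0$. The Jacobian matrix at $0$ of the products $\prod_q(1-\bar\vartheta(q)X_q)^{-1}$ over the further primes is $(\bar\vartheta(q))$. Its rows are independent. So these products are algebraically independent over $\mathbb C(X_\ell,X_{c_1},\dots,X_{c_J})$, and the part of degree $d$ of the relation is zero. This is a contradiction.

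At $s_i=k$ we have $\chi_i(c_j)=c_j^k$. The sum $\sum_{b=1}^{c_j-1}\bar\vartheta(b)\hat\psi_i(\xi_{c_j}^b)$ is a non-zero constant times $L_\vartheta(k)$ if $f_\vartheta=c_j$. It is $(c_j^k-1)L_\vartheta(k)$ if $f_\vartheta=1$. By \eqref{parity} and Fourier inversion, the functions
\[
\hat\psi_i(\xi_{c_j}^b)\quad(0<b<c_j/2),\qquad\text{together with }\chi_i(c_j)\text{ if }\beta_i\text{ is odd},
\]
for $j=1,\dots,J$, are algebraically independent over $\bar\Q$. Different $i$ involve different variables, so this stays true for all $i$ together.

By \eqref{roots} and \eqref{parity},
\[
D_a(c_j)=\sum_{0<b<c_j/2}\mathbf x_b^{\,a},\qquad\mathbf x_b=\big(\hat\psi_1(\xi_{c_j}^b),\dots,\hat\psi_m(\xi_{c_j}^b)\big),
\]
in multi-index notation. No non-trivial combination of the monomials $\mathbf x^a$ has zero gradient. So the Jacobian matrix of these power sums has full rank once $(c_j-1)/2$ is at least the number of letters $a$ involved. They are therefore algebraically independent. \eop

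\head{Proof of Theorem B.} By Proposition 1.3 i), Section 0.2 and Corollary 2.2, any polynomial in the $\zeta(w)$ and in the $\chi_i$ with $\beta_i$ odd can be written as
\[
\sum_\alpha p_\alpha(\chi(\sigma))\,\zeta_\sigma^\alpha .
\]
Here $\zeta^\alpha$ runs over finitely many monomials in the functions of proper words, including $\zeta^0=1$. The $p_\alpha$ are polynomials in the functions of Proposition 6.1.

Suppose that this sum equals $F(\chi(\sigma))$ for some function $F$. Choose $\sigma_j\in G_\infty$ for which the determinant \eqref{det} is not zero. The maps $\sigma\mapsto\zeta_\sigma(w)\in\Lambda$ are continuous. So $\det(\zeta^\alpha_{\sigma_j\sigma})\ne0$ for all $\sigma$ in an open subgroup $H$ of $G_\Q$. Since $\chi(\sigma_j\sigma)=\chi(\sigma)$, on the open set $\chi(H)$ we get $p_\alpha=0$ for $\alpha\ne0$ and $p_0=F$. By Proposition 6.1, the polynomials $p_\alpha$ with $\alpha\ne0$ are zero. Together with Corollary 2.2 this proves ii).

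If $F=0$, then $p_0$ is zero as well. This proves the independence in i). Finally, the harmonic product expresses every $\zeta(w)$ through Lyndon words. For $\beta_i$ even, \eqref{KL} expresses $\chi_i$ through $\zeta(i)$, because $L_\ell(1-s_i,\omega^{\beta_i})$ is a non-zero element of $\Kc$. So these relations generate all the others. \eop

\head{Remark 6.2.} Theorem B i) amounts to the non-vanishing of countably many determinants in $\Lambda$. Each of them vanishes on a subset of $(\Z_\ell)^m$ of Haar measure zero. So for almost every $(s_1,\dots,s_m)\in(\Z_\ell)^m$, the corresponding functions $G_\Q\to\Z_\ell$ are algebraically independent over $\Q_\ell$.

\end{document}
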